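\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{Def}{Definition}

\def\A{{\mathbb A}} \def\C{{\mathbb C}} \def\R{{\mathbb R}}
\def\T{{\mathbb T}} \def\Z{{\mathbb Z}}
\def\jK{{\mathscr K}} \def\jO{{\mathscr O}} \def\jU{{\mathscr U}}
\def\jW{{\mathscr W}} \def\jX{{\mathscr X}}
\def\al{\alpha} \def\be{\beta} \def\ga{\gamma} \def\de{\delta}
\def\eps{\varepsilon} \def\ka{\kappa} \def\la{\lambda} \def\La{\Lambda}
\def\om{\omega} \def\sig{\sigma} \def\th{\theta} \def\ph{\varphi}
\def\pdemi{{\tfrac12}} \def\ha{\widehat} \def\til{\widetilde}
\def\setm{\setminus} \def\bu{\medskip\noindent$\bullet$\ }
\def\Max{\mathop{\rm Max}} \def\Min{\mathop{\rm Min}}
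\def\Sup{\mathop{\rm Sup}} \def\Inf{\mathop{\rm Inf}}
\def\Sp{\mathop{\rm Sp}\nolimits}
\def\abs#1{\vert#1\vert} \def\norm#1{\Vert#1\Vert} \def\av#1{\langle#1\rangle}

\begin{document}

\title{Resonances at high energy and the inverse problem\\
for the $\al$-function of classical systems on $\A^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider classical systems $\pdemi\abs r^2+U(\th)$ on $\A^n=\T^n\times\R^n$, $n\geq2$. We ask
how much of the potential $U$ can be recovered from Mather's $\al$-function, which is also the
effective Hamiltonian of homogenization theory.

Our first result (Theorem I) is that two $C^\infty$ potentials with the same $\al$-function have the
same distribution. This proves, for all smooth potentials and in every dimension, a conjecture of Luo,
Tran and Yu.

Our second result (Theorem II) is that a generic potential of class $C^\ka$, $1\leq\ka\leq\infty$, is
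determined by its $\al$-function among all H\"older potentials, up to the changes of variables
$\th\mapsto\la\th+\th_0$. For $n\geq3$ this also holds for generic analytic potentials. This answers in the
generic case a question of Tran and Yu, who treated potentials with three Fourier modes.

Both proofs use only high energies, where the system is nearly integrable and can be averaged along
its resonances. Theorem I comes from a trace formula for the Lindstedt series at complex frequencies.
For Theorem II we add to a trigonometric polynomial a few small harmonics, whose second order
resonances reveal its spectrum and its coefficients.
\end{abstract}

\begin{center}{\bf\LARGE Introduction and main results}\end{center}

\section{The setting}

\paraga Let $\La$ be a lattice in the Euclidean space $\R^n$, let $\T^n=\R^n/\La$, and let
$\La^*=\{k\mid k\cdot\La\subset2\pi\Z\}$. A continuous real function $U$ on $\T^n$ is called a
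{\em potential}. Its mean value is $\av U$, its Fourier coefficients are $\ha U(k)=\av{Ue^{-ik\cdot\th}}$,
and its {\em spectrum} is
$$
\Sp U=\{k\in\La^*\setm\{0\}\mid \ha U(k)\neq0\}.
$$
The associated classical system is $C_U(\th,r)=\pdemi\abs r^2+U(\th)$. Since $\La$ is arbitrary, this
covers all positive definite quadratic kinetic energies.

\paraga The $\al$-function of $C_U$ is given, for $c\in\R^n$, by either of the formulas
\begin{align}
\al_U(c)&=\Inf_{\ph\in C^1(\T^n)}\ \Max_{\th}\ C_U\big(\th,c+\nabla\ph(\th)\big),\label{eq:infmax}\\
\al_U(c)&=\Sup_{\zeta}\ \limsup_{t\to+\infty}\frac1t\int_0^t\big(c\cdot\dot\zeta-\pdemi\abs{\dot\zeta}^2+U(\zeta)\big),
\label{eq:lag}
\end{align}
where $\zeta$ ranges over the Lipschitz curves $\R^+\to\R^n$. See \cite{Mat91,CIPP98} for smooth
potentials. Both right-hand sides are $1$-Lipschitz in $U$ for the uniform norm, so they agree for all
potentials. The function $\al_U$ is the effective Hamiltonian of \cite{LPV87}. For $e>\Max U$, the set
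$\{\al_U\leq e\}$ is the dual unit ball of the stable norm of the Jacobi metric at energy $e$.

We will use the following direct consequences of (\ref{eq:infmax}) and (\ref{eq:lag}):
\begin{equation}\label{eq:basic}
\al_U(0)=\Max U,\qquad \al_{\eps U}(c)=\eps\,\al_U(c/\sqrt\eps),\qquad
\Min_\th C_U(\th,c+\nabla\ph)\leq\al_U(c).
\end{equation}
For the last one, which holds for every $\ph\in C^1$, compare $\ph$ with a test function $\psi$ at a critical
point of $\ph-\psi$. Moreover $\al_U$ is even, and rescaling the curves in (\ref{eq:lag}) shows that all the
potentials
\begin{equation}\label{eq:orbit}
\th\mapsto U(\la\th+\th_0),\qquad \la\in\Z\setm\{0\},\quad \th_0\in\T^n,
\end{equation}
have the same $\al$-function.

\paraga The problem of recovering $U$ from $\al_U$ was raised by Luo, Tran and Yu \cite{LTY16}. For $n=1$
they showed that knowing $\al_U$ is equivalent to knowing the distribution of $U$. For $n\geq2$ they
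showed that $\al_U$ characterizes the constant potentials. For smooth potentials they also showed that it
determines $\av U$ and, under an additional decay condition on the Fourier coefficients, $\av{U^2}$. They
conjectured that, under reasonable assumptions, the whole distribution is determined in every dimension.

Tran and Yu \cite{TY18} then asked whether, for $n\geq2$, two potentials with the same $\al$-function must
differ by a translation and a scaling. They settled the case where both potentials have three nonparallel
Fourier modes. To our knowledge, the conjecture remained open, and no rigidity result was available for a
dense class of potentials.

Related questions have been studied for the stable norm of a single metric on $\T^2$ \cite{Ban94}, for the
Floquet spectrum of periodic Schr\"odinger operators \cite{ERT84}, and for Mather's $\be$-function of
analytic standard maps \cite{Hel26}.

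\paraga Our starting point is the method of Marco \cite{Mar16}. There, a classical system at high energy is
viewed as nearly integrable, and it is studied one resonance at a time through the averaged system
attached to each resonance. In \cite{Mar16} the averaged potentials are given, and they produce annuli of
minimizing orbits and then chains of cylinders. We go in the opposite direction: the actions of the
minimizing orbits are given, and we recover from them the averaged systems and then the potential.

\begin{Def}
We write $U\sim V$ when $\al_U$ and $\al_V$ coincide outside some compact subset of $\R^n$.
\end{Def}

\section{The distribution of the potential and Theorem I}

\noindent{\bf Theorem I. (The $\al$-function determines the distribution.)}
{\it Let $n\geq1$ and let $U,V\in C^\infty(\T^n)$ satisfy $U\sim V$. Then
$\av{F\circ U}=\av{F\circ V}$ for every continuous function $F:\R\to\R$.}

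\medskip

No genericity is assumed. The proof gives an explicit formula for each moment $\av{U^j}$. In particular
$\al_U$ determines $\Min U$, although minimizing orbits favor the region where $U$ is large.

\section{Generic rigidity and Theorem II}

\paraga Some potentials have to be excluded. On the square torus, if $U=U_1(\th_1)+U_2(\th_2)$, one can
replace $U_1$ by any function with the same distribution without changing $\al_U$.

\medskip

\noindent{\bf Theorem II. (Generic rigidity.)}
{\it Let $\jX$ be one of the following spaces of potentials:
\begin{enumerate}
\item for $n\geq2$, the space $C^\ka(\T^n)$, where $1\leq\ka\leq\infty$;
\item for $n\geq3$, any Fr\'echet space continuously embedded in $C^0(\T^n)$, in which the trigonometric
polynomials form a dense subspace.
\end{enumerate}
Then there is a residual subset $\jU\subset\jX$ with the following property. If $U\in\jU$ and if $V$ is
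a H\"older continuous potential with $V\sim U$, then
$$
V(\th)=U(\la\th+\th_0)
$$
for some $\la\in\Z\setm\{0\}$ and $\th_0\in\T^n$.}

\medskip

Item 2 includes the potentials which are holomorphic in a given open complex strip. The potential $V$ is not
assumed to be generic, nor close to $U$, nor even in $\jX$.

\paraga For $n=2$, Theorem II says that a generic potential is determined by the minimal Jacobi lengths of
closed curves in the homology classes, at all large energies. The orbits which realize these lengths are
those from which the chains of annuli of \cite{Mar16} are built.

\paraga We do not classify the exceptional potentials. For generic analytic potentials on $\T^2$ we only
obtain rigidity among potentials which are analytic in the same strip (see the end of
Section~\ref{sec:baire}).

\section{Outline of the arguments}

\subsection{Theorem I}

\bu Along a Diophantine ray, $\al_U$ has an asymptotic expansion whose coefficients $a_j(\om)$ are those of
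the Lindstedt series. This observation, at low orders, underlies \cite{LTY16,TY18}. Each $a_j$ has poles
on the resonances, which are in general dense.

\bu We show that the values of $a_j$ at real frequencies determine its values on a shifted space
$\R^n+i\eta$, which avoids all resonances. This is the classical uniqueness argument for the Hardy spaces
$H^p$ with $p<1$ \cite{Dur70}. For other uses of complex frequencies in KAM theory, see \cite{CMS14}.

\bu On this shifted space the normalizing transformation formally preserves the volume. Computing
$\int e^{-C_{\eps U}}$ in both systems of coordinates gives all the moments of $U$.

\subsection{Theorem II}

\bu The function $\al_U$ determines the $\al$-functions of all the averaged systems. This reduces the problem
to planes of frequencies.

\bu When $\Sp U$ lies on finitely many lines, the other resonances appear only at second order, with a
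coefficient $Q_U(k)$ which is quadratic in $U$. Such coefficients are classical in the study of
nonintegrability \cite{KT88,DK00}. The $\al$-function detects the lines on which $Q_U$ vanishes.

\bu We add to a trigonometric polynomial some small harmonics, which we call {\em probes}. A probe $q$
creates a resonance at $q+\be$ for each $\be$ in the spectrum. The strengths of these resonances give the
moduli of the coefficients. Interference between two probes gives the phases, as is customary in phase
retrieval.

\bu The main difficulty is that $V$ may have infinitely many harmonics on each line, and that their products
could hide the effect of a probe. For $n\geq3$ this is avoided by a general position argument. For $n=2$ we
show that the vanishing of $Q_V$ forces the coefficients of $V$ to satisfy approximate linear recurrences,
with an error of arbitrarily high order. Multiplying by a trigonometric polynomial then removes the unwanted
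products.

\bigskip

\noindent{\bf Organization.} Part I proves Theorem I and Part II proves Theorem II. The Appendix contains
the lemma on approximate recurrences.

\bigskip
\begin{center}{\bf\LARGE Part I. The distribution of the potential}\end{center}

In this part the potentials are $C^\infty$. The dot product is extended bilinearly to $\C^n$, and
$\om^2=\om\cdot\om$.
\begin{itemize}
\item Section~\ref{sec:lind} relates the Lindstedt series to the $\al$-function.
\item Section~\ref{sec:cont} passes from real to complex frequencies.
\item Section~\ref{sec:trace} proves the trace formula and Theorem I.
\end{itemize}

\section{The Lindstedt series}\label{sec:lind}

\paraga A vector $\om\in\C^n$ is {\em Diophantine} if there are $\ga,\tau>0$ such that
$\abs{k\cdot\om}\geq\ga\abs k^{-\tau}$ for all $k\in\La^*\setm\{0\}$. For such an $\om$, we define
inductively smooth functions $S_j(\cdot,\om)$ with zero mean, and numbers $a_j(\om)$, by
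$$
R_1=U,\qquad R_j=\pdemi\sum_{l=1}^{j-1}\nabla S_l\cdot\nabla S_{j-l},\qquad
a_j=\av{R_j},\qquad \om\cdot\nabla S_j=a_j-R_j .
$$
With $S=\sum_{j\geq1}\eps^jS_j$, we get the identity of formal series
\begin{equation}\label{eq:HJ}
\pdemi(\om+\nabla S)^2+\eps U=a(\om,\eps):=\pdemi\om^2+\sum_{j\geq1}\eps^ja_j(\om).
\end{equation}

\paraga Call a countable family $(b_\nu;m_{\nu,1},\dots,m_{\nu,d})$, with $b_\nu\in\C$ and
$m_{\nu,l}\in\La^*\setm\{0\}$, {\em rapidly decreasing} when
$$
\sum_\nu\abs{b_\nu}^p\,\Max_l\abs{m_{\nu,l}}^A<\infty\qquad\hbox{for all }p>0,\ A>0 .
$$
There are rapidly decreasing families, independent of $\om$, such that
\begin{equation}\label{eq:struct}
S_j=\sum_\nu\frac{b_\nu\,e^{im_{\nu,1}\cdot\th}}{\prod_{l=1}^{2j-1}(m_{\nu,l}\cdot\om)}\quad(j\geq1),\qquad
a_j=\sum_\nu\frac{b'_\nu}{\prod_{l=1}^{2j-2}(m'_{\nu,l}\cdot\om)}\quad(j\geq2).
\end{equation}
For $S_1$ this expresses the smoothness of $U$. In the induction step one multiplies two such series term by
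term, multiplies the coefficient by the scalar product of the two frequencies, and, if the sum of these
frequencies is nonzero, adds it to the denominator. These operations preserve rapid decrease.

If $\eta\in\R^n$ is Diophantine, then $\abs{k\cdot(\xi+i\eta)}\geq\abs{k\cdot\eta}$ for all $\xi\in\R^n$.
So by (\ref{eq:struct}), $S_j(\th,\xi+i\eta)$ and $a_j(\xi+i\eta)$ are smooth functions of $(\th,\xi)$,
bounded together with all their derivatives.

\begin{lemma}\label{lem:real}
If $U\sim V$, then $a^U_j(\om)=a^V_j(\om)$ for every $j\geq1$ and every real Diophantine $\om$.
\end{lemma}

\begin{proof}
Take $\ph=\sum_{j\leq J}\eps^jS_j$ in (\ref{eq:infmax}) and in the last inequality of (\ref{eq:basic}).
By (\ref{eq:HJ}),
$$
\eps\,\al_U(\om/\sqrt\eps)=\al_{\eps U}(\om)=\pdemi\om^2+\sum_{j\leq J}\eps^ja_j(\om)+O(\eps^{J+1}).
$$
For small $\eps>0$ the left-hand side is the same for $U$ and $V$.
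\end{proof}

\section{From real to complex frequencies}\label{sec:cont}

\begin{lemma}\label{lem:cont}
Let $b(\om)=\sum_\nu b_\nu\prod_{l=1}^d(m_{\nu,l}\cdot\om)^{-1}$, where $d\geq1$ and the family is rapidly
decreasing. Assume that $b$ vanishes at all real Diophantine vectors. Then $b(\xi+i\eta)=0$ for every
Diophantine $\eta\in\R^n$ and every $\xi\in\R^n$.
\end{lemma}

\begin{proof}
By continuity it is enough to treat almost every $\xi$. By Fubini's theorem we may therefore assume that
$\xi+t\eta$ is Diophantine for almost every real $t$. Write
$$
b(\xi+t\eta)=\sum_{\nu\geq1}\frac{c_\nu}{\prod_{l=1}^d(t-t_{\nu,l})},\qquad
c_\nu=\frac{b_\nu}{\prod_l(m_{\nu,l}\cdot\eta)},\qquad t_{\nu,l}\in\R .
$$
Set $p=1/(2d)$. Since $\eta$ is Diophantine, $\sum\abs{c_\nu}^p<\infty$. Let $g_J(t)$ be the sum of the
first $J$ terms, and let $\mu$ be the probability measure $dt/\pi(1+t^2)$ on $\R$.

\bu For $z\in\C$ one has $\log\abs{i-z}\leq\int\log\abs{t-z}\,d\mu$, with equality when $z$ is real. The
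rational function $g_J$ has only real poles. Factoring it gives
$\log\abs{g_J(i)}\leq\int\log\abs{g_J}\,d\mu$, and then by Jensen's inequality
$$
\abs{g_J(i)}^p\leq\int\abs{g_J}^p\,d\mu .
$$

\bu For almost every real $t$, the number $-g_J(t)$ is the sum of the terms with $\nu>J$. The integrals
$\int\abs{t-t_0}^{-1/2}d\mu$ are bounded by a constant $C$ independent of $t_0\in\R$. By the subadditivity of
$x\mapsto x^p$ and H\"older's inequality,
$$
\int\abs{g_J}^p\,d\mu\leq C\sum_{\nu>J}\abs{c_\nu}^p .
$$
Hence $b(\xi+i\eta)=\lim_Jg_J(i)=0$.
\end{proof}

\section{The trace formula and the proof of Theorem I}\label{sec:trace}

\begin{prop}\label{prop:trace}
Let $\eta\in\R^n$ be Diophantine. Then, as formal series in $\eps$,
$$
\av{e^{-\eps U}}=(2\pi)^{-n/2}\int_{\R^n}e^{-a(\xi+i\eta,\eps)}\,d\xi .
$$
\end{prop}

\begin{proof}
The columns of the adjugate of a Jacobian matrix are divergence free. So for a smooth $\C^n$-valued function
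$v(y)$ of $y\in\R^n$ and an entire function $f$,
\begin{equation}\label{eq:piola}
\partial_s\big[f(y+sv)\det(I+sDv)\big]={\rm div}_y\big[f(y+sv)\,{\rm adj}(I+sDv)\,v\big].
\end{equation}
This remains true when $v$ is a formal series in $\eps$ without constant term. Set $\om=\xi+i\eta$ and
$\Delta=\det(I+\partial_\xi\nabla_\th S)$.

\bu Apply (\ref{eq:piola}) with $y=\xi$, $v=\nabla_\th S$ and $f(y)=e^{-(y+i\eta)^2/2}$. At each order in
$\eps$, all the terms have Gaussian decay in $\xi$. Integrating over $\xi\in\R^n$ and $s\in[0,1]$ gives,
for every $\th$,
$$
\int_{\R^n}e^{-(\om+\nabla S)^2/2}\,\Delta\,d\xi=\int_{\R^n}e^{-\om^2/2}\,d\xi=(2\pi)^{n/2}.
$$

\bu Apply (\ref{eq:piola}) with $y=\th$, $v=\partial_\xi S$ and $f=1$. Averaging over $\T^n$ gives
$\av\Delta=1$ for every $\xi$.

\bu By (\ref{eq:HJ}), $e^{-\eps U}e^{-(\om+\nabla S)^2/2}\Delta=e^{-a(\om,\eps)}\Delta$. Integrate this
identity over $(\th,\xi)$, using the first item on the left and the second on the right.
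\end{proof}

\begin{proof}[End of the proof of Theorem I]
By Lemma~\ref{lem:real}, $a_1^U=a_1^V$, and for $j\geq2$ Lemma~\ref{lem:cont} applies to $a_j^U-a_j^V$. So
$a^U$ and $a^V$ coincide on $\R^n+i\eta$. By Proposition~\ref{prop:trace}, $\av{U^j}=\av{V^j}$ for all $j$.
Since $U$ and $V$ are bounded, the Weierstrass theorem concludes the proof.
\end{proof}

\bigskip
\begin{center}{\bf\LARGE Part II. Generic rigidity}\end{center}

From now on the potentials are only assumed to be continuous. We measure the distance from $V$ to the
family (\ref{eq:orbit}) by
$$
d(V,U)=\Inf_{\la\in\Z\setm\{0\},\ \th_0}\ \norm{V-U(\la\,\cdot+\th_0)}_{C^0}.
$$
This function is $1$-Lipschitz in each of its arguments.
\begin{itemize}
\item Section~\ref{sec:inv} extracts the resonance invariants from the $\al$-function.
\item Section~\ref{sec:coef} recovers the coefficients when the spectrum is known.
\item Section~\ref{sec:spec} recovers the spectrum.
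\item Section~\ref{sec:baire} contains the Baire argument.
\end{itemize}

\section{Averaged systems and resonance invariants}\label{sec:inv}

\subsection{First order}

A subspace $\Pi\subset\R^n$ is {\em rational} if it is spanned by $\Pi\cap\La^*$. We then denote by $U_\Pi$ the
average of $U$ over the subtorus directed by $\Pi^\bot$. It is obtained by keeping the harmonics $k\in\Pi$, and
it is a potential on the flat torus $\T_\Pi$ whose dual lattice is $\Pi\cap\La^*$. For $\om\neq0$ we write
$\Pi(\om)$ for the span of $\om^\bot\cap\La^*$. Every proper rational subspace is of this form.

\begin{lemma}\label{lem:aver}
Let $\abs\om=1$, $\Pi=\Pi(\om)$ and $c\in\Pi$. Then
$$
\lim_{T\to+\infty}\big(\al_U(c+T\om)-\pdemi T^2\big)=\al_{U_\Pi}(c),
$$
where the right-hand side is $\av U$ if $\Pi=\{0\}$.
\end{lemma}

\begin{proof}
By the Lipschitz dependence on $U$, we may assume that $U$ is a trigonometric polynomial. Choose a trigonometric
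polynomial $S$ with $\om\cdot\nabla S=U_\Pi-U$. For $\ph\in C^1(\T_\Pi)$,
$$
C_U\big(\th,c+T\om+\nabla\ph+\tfrac1T\nabla S\big)=\pdemi T^2+C_{U_\Pi}(\th,c+\nabla\ph)+O(1/T),
$$
which gives the upper bound by (\ref{eq:infmax}).

Now let $\zeta$ be a Lipschitz curve in $\Pi$ and set $\zeta_T(t)=\zeta(t)+tT\om$. The integrand of
(\ref{eq:lag}) for $U$, $c+T\om$ and $\zeta_T$ equals
$$
\pdemi T^2+\big(c\cdot\dot\zeta-\pdemi\abs{\dot\zeta}^2+U_\Pi(\zeta)\big)
-\tfrac1T\tfrac d{dt}S(\zeta_T)+\tfrac1T\,\dot\zeta\cdot\nabla S(\zeta_T).
$$
This gives the lower bound.
\end{proof}

\begin{cor}\label{cor:first}
If $U\sim V$, then $\av U=\av V$ and $U_\Pi\sim V_\Pi$ for every rational subspace $\Pi\neq\{0\}$.
If $n\geq2$, a rational line meets $\Sp U$ if and only if it meets $\Sp V$.
\end{cor}

\begin{proof}
Only the last assertion needs an argument. A rational line $\ell$ meets $\Sp U$ if and only if
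$\Max U_\ell>\av U$, and $\Max U_\ell=\al_{U_\ell}(0)$.
\end{proof}

The lines through the origin which meet $\Sp U$ are called the {\em spectral lines} of $U$. Adding a constant to
$U$ adds the same constant to $\al_U$, so we assume until Section~\ref{sec:baire} that all potentials have zero
mean.

\subsection{Second order}

Here $n=2$, and $\times$ denotes the determinant in an orthonormal basis. Assume that $U$ has finitely many
spectral lines $\ell_1,\dots,\ell_J$. For nonparallel vectors $\be,\be'$ and for $k\in\La^*$, set
$$
W(\be,\be')=\frac{\be\cdot\be'}{(\be\times\be')^2},\qquad
Q_U(k)=\sum_{\be+\be'=k,\ \be\times\be'\neq0}W(\be,\be')\,\ha U(\be)\,\ha U(\be').
$$
The sum is over ordered pairs and has at most $J^2$ nonzero terms.

\begin{prop}\label{prop:inv}
Let $V\sim U$. Then $V$ has the same spectral lines as $U$, and
\begin{enumerate}
\item $\av{U_{\ell_j}^2}=\av{V_{\ell_j}^2}$ for $1\leq j\leq J$;
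\item if $Q_U$ vanishes on a nonspectral rational line $\ell$, then so does $Q_V$;
\item if $k\neq0$ lies on a nonspectral line $\ell$, and if $Q_U$ and $Q_V$ both vanish on $\ell\setm\{\pm k\}$,
then $\abs{Q_U(k)}=\abs{Q_V(k)}$.
\end{enumerate}
\end{prop}

\begin{proof}
The spectral lines agree by Corollary~\ref{cor:first}. Let $e_j$ be a unit vector on $\ell_j$ and write
$U_{\ell_j}(\th)=G_j'(e_j\cdot\th)$, with $G_j$ periodic and $C^1$. Let $\om$ be a unit vector which is not
orthogonal to any $e_j$, and set
$$
S=-\sum_j\frac{G_j(e_j\cdot\th)}{e_j\cdot\om},\qquad
X=-\sum_j\frac{G_j(e_j\cdot\th)}{(e_j\cdot\om)^2}\,e_j,\qquad \Phi=\pdemi\abs{\nabla S}^2 .
$$
Then $\om\cdot\nabla S=-U$ and $DX\,\om=\nabla S$. We claim that
\begin{equation}\label{eq:second}
\lim_{T\to+\infty}T^2\big(\al_U(T\om)-\pdemi T^2\big)=\Max\Phi_{\Pi(\om)} .
\end{equation}

\bu For $\ph\in C^1$,
$$
C_U\big(\th,T\om+T^{-1}\nabla S+T^{-3}\nabla\ph\big)=\pdemi T^2+T^{-2}(\Phi+\om\cdot\nabla\ph)+O(T^{-4}).
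$$
Approximating $\Phi$ by trigonometric polynomials, one can make $\Phi+\om\cdot\nabla\ph$ uniformly as close as
desired to $\Phi_{\Pi(\om)}$. This gives the upper bound in (\ref{eq:second}).

\bu For any curve $\zeta$, the integrand of (\ref{eq:lag}) with $c=T\om$ equals
$$
\pdemi T^2+T^{-2}\Phi(\zeta)-\pdemi\big\vert\dot\zeta-T\om-T^{-1}\nabla S(\zeta)\big\vert^2
-T^{-1}\tfrac d{dt}S(\zeta).
$$
Take $\zeta=y+T^{-2}X(y)$ with $y=\th_0+tT\om$. Then $\dot\zeta=T\om+T^{-1}\nabla S(y)$, so the third term is
$o(T^{-2})$ uniformly in $t$, by uniform continuity of $\nabla S$. The time average of $\Phi(y)$ is
$\Phi_{\Pi(\om)}(\th_0)$. This gives the lower bound and proves (\ref{eq:second}).

\bu If $\Pi(\om)=\{0\}$, the limit (\ref{eq:second}) is
$$
\av\Phi=\pdemi\sum_j\frac{\av{U_{\ell_j}^2}}{(e_j\cdot\om)^2}.
$$
Such $\om$ are dense, and the functions $(e_j\cdot\om)^{-2}$ have distinct poles. This proves item 1, and shows
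that $\av\Phi$ is the same for $U$ and $V$, for every $\om$ under consideration.

\bu Now let $\om$ be orthogonal to a nonspectral rational line $\ell$. If $\be+\be'=k\in\ell\setm\{0\}$ with
$\be,\be'\in\Sp U$, then $\be$ and $\be'$ are not parallel, and
$(\be\cdot\om)(\be'\cdot\om)=-(\be\times\be')^2/\abs k^2$. Hence
$$
\ha\Phi(k)=-\pdemi\abs k^2Q_U(k),\qquad k\in\ell\setm\{0\}.
$$
By (\ref{eq:second}), the maximum of $\Phi_\ell-\av\Phi$ is the same for $U$ and $V$. This maximum is zero if and
only if $Q_U$ vanishes on $\ell$. In the situation of item 3 it is equal to $\abs k^2\abs{Q_U(k)}$.
\end{proof}

\section{Recovering the coefficients}\label{sec:coef}

In this section $n=2$. Fix a basis $(\ga_1,\ga_2)$ of $\La^*$, which we use to identify $\La^*$ with $\Z^2$. For
$K\geq2$, set
$$
B_0=\{(k_1,k_2)\mid 0<\Max(\abs{k_1},\abs{k_2})\leq K\}.
$$

\begin{Def}
A real trigonometric polynomial $P_0=\sum_{\be\in B_0}u_\be e^{i\be\cdot\th}$ is {\em admissible} if it satisfies
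the following conditions, where $\phi_\be=\arg u_\be$.
\begin{itemize}
\item[$(A_1)$] All the coefficients $u_\be$, $\be\in B_0$, are nonzero.
\item[$(A_2)$] $\phi_{(2,2)}-\phi_{(2,1)}-\phi_{(1,2)}+\phi_{(1,1)}\notin\pi\Z$.
\item[$(A_3)$] $\av{P_0^3}\neq0$.
\end{itemize}
\end{Def}

For each $K$ these conditions fail only on a proper algebraic set, so the admissible polynomials are dense among
those with spectrum in $B_0$.

\begin{prop}\label{prop:coef}
Let $P_0$ be admissible. There exist a trigonometric polynomial $P_1$ and a constant $C$ such that, for $\sig>0$
small enough, $P=P_0+\sig P_1$ has the following property. If $V\sim P$ and $\Sp V\subset\la\Sp P$ for some integer
$\la\geq1$, then $d(V,P)\leq C\sig$.
\end{prop}

\begin{proof}
\bu {\bf The probes.} For $\ga\in\{\ga_1,\ga_2\}$, set $B_\ga=B_0\cap(B_0+\ga)$. We use an index $\iota=0$, with
$\Gamma_0=\{0\}$, and one index $\iota=(\ga,\be')$ for each $\ga$ and each $\be'\in B_\ga$, with
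$\Gamma_\iota=\{0,\ga\}$. To each index we attach a vector $q_\iota\in\La^*$. The probes are the vectors
$q_\iota+\ga'$, $\ga'\in\Gamma_\iota$. Let $B$ be the union of $B_0$, the probes and their opposites.

We choose the $q_\iota$ so that:
\begin{enumerate}
\item[(a)] no probe is orthogonal to an element of $B_0$, and the line of a probe contains no other element of $B$
than this probe and its opposite;
\item[(b)] for $\be\in B_0\setm\Gamma_\iota$, the line through $k=q_\iota+\be$ does not meet $B$, and the only ways
to write a nonzero point of this line as a sum of two elements of $B$ are
$\pm k=\pm\big((q_\iota+\ga')+(\be-\ga')\big)$, with $\ga'\in\Gamma_\iota$ and $\be-\ga'\in B_0$.
\end{enumerate}
To see that this is possible, view the $q_\iota$ as indeterminates. A vector
$\sum_{\iota'} a_{\iota'}q_{\iota'}+\mu$ is identically parallel to $q_\iota+\be$ only if it equals
$a(q_\iota+\be)$ for some $a$. For a sum of two elements of $B$, the case $a=\pm2$ would give
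$2\be\in\{0,\ga,2\ga\}$, which is excluded since $\ga$ is primitive and $\be\notin\Gamma_\iota$. The case $a=\pm1$
gives the sums listed in (b). The remaining requirements are similar, so (a) and (b) only exclude finitely many
proper algebraic subsets.

Let $P_1$ be the real polynomial whose spectrum is $B\setm B_0$, and whose coefficients are
$$
\ha P_1(q_\iota)=1,\qquad \ha P_1(q_\iota+\ga)=e^{i(\phi_{\be'}-\phi_{\be'-\ga})}\quad\hbox{for }\iota=(\ga,\be').
$$

\bu {\bf The moduli.} Write $V=V^\flat(\la\,\cdot)$. Then $V^\flat\sim P$ and $d(V,P)\leq d(V^\flat,P)$, so we may
assume that $\la=1$. Set $v_k=\ha V(k)$. By (a) and item 1 of Proposition~\ref{prop:inv}, $\abs{v_k}=\sig$ for every
probe $k$. By (b), item 3 applies to all the vectors $q_\iota+\be$ with $\be\in B_0\setm\Gamma_\iota$. For $\iota=0$,
$$
Q_V(q_0+\be)=2W(q_0,\be)\,v_{q_0}v_\be ,
$$
and $W(q_0,\be)\neq0$ by (a). Hence $\abs{v_\be}=\abs{u_\be}$ for all $\be\in B_0$.

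\bu {\bf The phases.} Let $\til\phi_k=\arg v_k$. For fixed $\ga$ and $\be\in B_\ga$, set
$\psi_\be=\phi_\be-\phi_{\be-\ga}$ and $\til\psi_\be=\til\phi_\be-\til\phi_{\be-\ga}$. For $\iota=(\ga,\be')$ and
$q=q_\iota$,
$$
Q_V(q+\be)=2W(q,\be)\,v_qv_\be+2W(q+\ga,\be-\ga)\,v_{q+\ga}v_{\be-\ga}.
$$
The weights are real and nonzero, and the modulus of each term is the same as for $P$. So
$\abs{Q_V(q+\be)}=\abs{Q_P(q+\be)}$ gives
$$
\cos\big(\til\psi_\be+\til\phi_q-\til\phi_{q+\ga}\big)=\cos(\psi_\be-\psi_{\be'}),\qquad\be\in B_\ga .
$$
For $\be=\be'$ the right-hand side is $1$, which determines $\til\phi_q-\til\phi_{q+\ga}$. Therefore
$$
\cos(\til\psi_\be-\til\psi_{\be'})=\cos(\psi_\be-\psi_{\be'})\qquad\hbox{for all }\be,\be'\in B_\ga .
$$
The two families of unit vectors $(e^{i\psi_\be})$ and $(e^{i\til\psi_\be})$ have the same Gram matrix, so they differ
by an orthogonal map of the plane. In other words there are $s_\ga=\pm1$ and $t_\ga\in\R$ such that
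$\til\psi_\be=s_\ga\psi_\be+t_\ga$ modulo $2\pi$.

\bu {\bf Conclusion.} The second difference in $(A_2)$ is a difference of two values of $\psi$, both for $\ga_1$ and for
$\ga_2$. So $(A_2)$ forces $s_{\ga_1}=s_{\ga_2}=:s$. Replacing $V$ by $V(s\,\cdot+\th_0)$ for a suitable $\th_0$, we may
assume that $s=1$ and $t_{\ga_1}=t_{\ga_2}=0$. Then $\til\phi-\phi$ is constant on $B_0$, which is connected by steps
$\pm\ga_1,\pm\ga_2$. It is also odd, so it equals $0$ or $\pi$. Thus $V=\pm P_0+O(\sig)$ in $C^0$. By Theorem~I,
$\av{V^3}=\av{P^3}$, and $(A_3)$ excludes the minus sign for small $\sig$.
\end{proof}

\section{Recovering the spectrum}\label{sec:spec}

\subsection{The case $n\geq3$}

\begin{prop}\label{prop:spec3}
Let $n\geq3$, let $U_0$ be a trigonometric polynomial, let $\Pi$ be a rational plane and set $B=\Pi\cap\Sp U_0$.
Assume that $B$ spans $\Pi$. Choose a primitive $q\in\La^*$ which lies in no plane spanned by two elements of
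$\Sp U_0$, and which is not orthogonal to any element of $B$. Let $U=U_0+2\de\cos(q\cdot\th)$ with $\de>0$. If
$V\sim U$, then $\Sp V_\Pi\subset\la B$ for some integer $\la\geq1$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:first}, there is an integer $\la\geq1$ with $\ha V(\la q)\neq0$. Let $\be\in\Sp V_\Pi$, and let
$\Pi'$ be the plane spanned by $q$ and $\be$. By the same corollary and the choice of $q$, the potentials
$U_{\Pi'}\sim V_{\Pi'}$ have exactly two spectral lines, namely $\R q$ and $\R\be$. Hence
$$
Q_{V_{\Pi'}}(\la q+\be)=2W(\la q,\be)\,\ha V(\la q)\,\ha V(\be)\neq0 .
$$
By item 2 of Proposition~\ref{prop:inv}, $Q_{U_{\Pi'}}$ does not vanish on the line through $\la q+\be$. So this line
contains a vector $q+\be'$ with $\be'\in B\cap\R\be$, which means that $\be=\la\be'$.
\end{proof}

\subsection{The case $n=2$}

\paraga Let $P$ be a trigonometric polynomial on $\T^2$, with spectrum $B$ and spectral lines
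$\ell_1,\dots,\ell_J$, where $J\geq3$. Fix a unit vector $e$ which is parallel to no nonzero vector of $\La^*$ and
orthogonal to no $\ell_j$. Fix a sequence of primitive vectors $q\in\La^*$ with
$$
N:=\abs q\to\infty,\qquad q/N\to e .
$$
We use $N$ as the index of this sequence. Note that $\abs{q\times k}\to\infty$ for each fixed
$k\in\La^*\setm\{0\}$. Given an integer $M\geq1$, set
\begin{equation}\label{eq:UN}
U_N=P+2\de\cos(q\cdot\th),\qquad \de=N^{-M}.
\end{equation}

\begin{prop}\label{prop:spec2}
Let $V_N\sim U_N$ be potentials which converge uniformly to a potential $V$. Then $\Sp V\subset\la B$ for some
integer $\la\geq1$.
\end{prop}

The proof occupies the rest of this section. All statements hold for $N$ large enough, and no constant depends on
$N$.

\paraga {\bf The equations.} By Proposition~\ref{prop:inv}, the spectral lines of $V_N$ are the $\ell_j$ and $\R q$,
and the spectral lines of $V$ are exactly the $\ell_j$. Let $k_j$ generate $\ell_j\cap\La^*$. For nonzero integers
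$t$ and $a$, set
$$
x_j(t)=\ha V_N(tk_j)/t,\qquad f_a=\ha V_N(aq)/\de,
$$
and $x_j(0)=0$. These quantities depend on $N$. One has $\abs{x_j(t)}\leq C/(1+\abs t)$, and item 1 of
Proposition~\ref{prop:inv} gives
\begin{equation}\label{eq:mass}
\sum_{a\geq1}\abs{f_a}^2=1 .
\end{equation}
Introduce the continuous functions
$$
X_j=\sum_tx_j(t)\,e^{itk_j\cdot\th},\qquad F=\sum_{a\neq0}\frac{f_a}a\,e^{iaq\cdot\th},\qquad
Y_N=\sum_jN\,W(q,k_j)\,X_j .
$$
Since $W(t\be,t'\be')=W(\be,\be')/(tt')$, the numbers $Q_N(k):=Q_{V_N}(k)$ are the Fourier coefficients of
\begin{equation}\label{eq:Psi}
\Psi_N=\sum_{j\neq j'}W(k_j,k_{j'})\,X_jX_{j'}+\frac{2\de}N\,F\,Y_N .
\end{equation}
We have $NW(q,k_j)\to W(e,k_j)\neq0$. So the Fourier coefficients of $Y_N$ converge to those of a continuous function
$Y$, with zero mean and with the same spectrum as $V$.

Call a line {\em exceptional} if it is the line $\R q$, or a line $\R(q+\be)$ with $\be\in B$, or one of the finitely
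many fixed lines which contain a nonzero element of $B\cup(B+B)$. By item 2 of Proposition~\ref{prop:inv},
\begin{equation}\label{eq:vanish}
Q_N(k)=0\quad\hbox{if $k$ lies on no exceptional line.}
\end{equation}

\paraga {\bf The recurrences.} For $s\geq1$ set
$$
w_s(t)=(1+\abs t)^{-s}+\de\,(1+\abs t)^{-1}.
$$
Let $\tau$ be the shift on sequences, $\tau y(t)=y(t+1)$. The norm of a polynomial is the largest modulus of its
coefficients.

\begin{Def}\label{def:rec}
A sequence $y:\Z\to\C$, depending on $N$, is {\em $s$-recurrent} if there are polynomials $A_N$ of norm $1$ and
bounded degree such that $\abs{A_N(\tau)y(t)}\leq Cw_s(t)$ for all $t$ and $N$.
\end{Def}

\begin{lemma}\label{lem:rec}
The sequences $x_1,\dots,x_J$ are $s$-recurrent for every integer $s\geq1$.
\end{lemma}

\begin{proof}
This is clear for $s=1$. Assume it for some $s$, and fix $h\in\{1,\dots,J\}$. Since $J\geq3$, there is
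$\be_0\in\Sp V$ which is neither parallel nor orthogonal to $\ell_h$. Set $k(t)=\be_0+tk_h$.

The vector $k(t)$ is not on $\ell_h$, and its direction tends to that of $\ell_h$ when $\abs t\to\infty$. The
exceptional lines are either fixed or converge to $\R e$. So there is $t_0$, independent of $N$, such that
$Q_N(k(t))=0$ for $\abs t\geq t_0$. We sort the terms of this equation into three groups.

\bu {\em Pairs on $\ell_h$ and $\ell_j$, $j\neq h$.} They contribute
$$
2\sum_jW(k_h,k_j)\,x_j(t_j)\,x_h(t+s_j),
$$
where the sum is over those $j$ for which $\be_0=t_jk_j+s_jk_h$ with integers $t_j,s_j$. The $s_j$ are distinct, and
they do not depend on $t$ or $N$. The coefficient for which $s_j=0$ has a nonzero limit, by the choice of $\be_0$. So,
up to a shift, this group is $A_N(\tau)x_h(t)$, where $A_N$ has bounded degree and a norm bounded above and below.

\bu {\em Pairs on $\ell_j$ and $\ell_{j'}$, with $j,j'\neq h$.} Each of them contributes a constant multiple of
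$$
x_j(\mu t+\mu_0)\,x_{j'}(\mu't+\mu_0').
$$
Here $\mu,\mu_0,\mu',\mu_0'$ are rational, $\mu\mu'\neq0$, and the sequences are extended by $0$ outside $\Z$. These
terms are $(s+1)$-recurrent by item 2 of Lemma~\ref{lem:app} in the Appendix.

\bu {\em Pairs on $\R q$ and $\ell_j$.} Write $k(t)=aq+t'k_j$ with $a\neq0$. The case $j=h$ is impossible, since it
gives $a\,q\times k_h=\be_0\times k_h$ while $\abs{q\times k_h}\to\infty$. For $j\neq h$ and $t_0$ large enough,
both $\abs aN$ and $\abs{t'}$ are comparable to $\abs t$. By (\ref{eq:Psi}) and (\ref{eq:mass}), this group is
$O(\de\,t^{-2})$.

\medskip

Bounded values of $t$ play no role in Definition~\ref{def:rec}. By item 1 of Lemma~\ref{lem:app}, first
$A_N(\tau)x_h$ and then $x_h$ are $(s+1)$-recurrent.
\end{proof}

\paraga {\bf Removing the products.} Take $s=M+1$. Let $A_{j,N}$ be the polynomial given by Lemma~\ref{lem:rec} for
$x_j$, and set
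$$
\chi_N(\th)=\prod_jA_{j,N}(e^{-ik_j\cdot\th}).
$$
The frequencies of $\chi_N$ lie in a fixed finite set $D$. After extraction, $\chi_N$ converges to a nonzero
trigonometric polynomial $\chi$.

Fix a finite set $\Xi\subset\La^*$. We estimate the coefficients of $\chi_N\Psi_N$ at the points $aq+\nu$, for
$\nu\in\Xi$, {\em uniformly in $a\geq1$}.

\bu The coefficient of $A_{j,N}(e^{-ik_j\cdot\th})X_j$ at $tk_j$ is $O(w_s(t))$. If $tk_j+t'k_{j'}=aq+O(1)$, then both
$\abs t$ and $\abs{t'}$ are comparable to $aN$. So the coefficient of $\chi_NX_jX_{j'}$ at $aq+\nu$ is
$O(w_s(aN)^2)$.

\bu The frequencies of $\chi_NY_N$ are at bounded distance from the lines $\ell_j$. So they are not of the form
$(a-a')q+\nu$ with $a'\neq a$, and only the harmonic $a$ of $F$ contributes to the coefficient of $\chi_NFY_N$ at
$aq+\nu$.

\bu Let $\nu'\in\Xi-D$ with $\nu'\notin aB\cup\{0\}$. Then $aq+\nu'$ lies on no exceptional line. Indeed, its direction
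tends to $e$, so it avoids the fixed lines. It avoids $\R q$ because $q\times\nu'\neq0$. Finally, for $\be\in B$,
$$
(aq+\nu')\times(q+\be)=q\times(a\be-\nu')+\nu'\times\be ,
$$
and $\abs{q\times(a\be-\nu')}\to\infty$ uniformly in the $a\geq 1$ such that $a\be\neq\nu'$. For large $a$ this holds
because $\abs{q\times\be}$ is comparable to $N$, and only finitely many values of $a$ remain.

\medskip

Together with (\ref{eq:Psi}) and (\ref{eq:vanish}), these three facts give, for $\nu\in\Xi$ and $a\geq1$,
\begin{equation}\label{eq:key}
\sum_{\nu'\in aB\cup\{0\}}Q_N(aq+\nu')\,\ha\chi_N(\nu-\nu')-\frac{2\de f_a}{aN}\,\ha{\chi_NY_N}(\nu)
=O\big(w_s(aN)^2\big).
\end{equation}

\paraga {\bf End of the proof.} Assume that $\Sp V\not\subset aB$ for every $a\geq1$. Since $\chi$ is nonzero almost
everywhere and $\Sp Y=\Sp V$, the functions
$$
\chi Y,\qquad \chi\,e^{i\nu'\cdot\th}\quad(\nu'\in aB\cup\{0\})
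$$
are then linearly independent, for each $a$. So their Fourier coefficients, restricted to a suitable finite set
$\Xi_a$, form independent vectors. Linear independence is an open condition, so (\ref{eq:key}) with $\Xi=\Xi_a$ yields
\begin{equation}\label{eq:fa}
\frac{\de\,\abs{f_a}}{aN}\leq C\,w_s(aN)^2 .
\end{equation}

We check that $C$, and the threshold on $N$, can be chosen independently of $a$. Choose a finite set $\Xi_0$ on which
the coefficients of $\chi$ and $\chi Y$ are independent. For $a$ larger than some $a_0$, the set $aB$ does not meet
$\Xi_0-D$. Then only $\nu'=0$ contributes to (\ref{eq:key}) with $\Xi=\Xi_0$, and (\ref{eq:fa}) holds uniformly. Only
finitely many values $a\leq a_0$ remain.

Since $\de=N^{-M}$ and $s=M+1$, (\ref{eq:fa}) gives
$$
\abs{f_a}\leq C\big(N^M(aN)^{-2M-1}+\de\,(aN)^{-1}\big)\leq\frac{2C}{aN}.
$$
This contradicts (\ref{eq:mass}) for large $N$, and Proposition~\ref{prop:spec2} is proved.\hfill$\square$

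\section{Residuality of the rigid potentials}\label{sec:baire}

\paraga {\bf The open sets.} For an integer $j\geq1$, let $\jK_j$ be the closed ball of radius $j$ in the H\"older space
$C^{0,1/j}(\T^n)$. It is compact in $C^0$, and every H\"older potential belongs to $\jK_j$ for all large $j$. Given a
rational plane $\Pi$ and $\rho>0$, let $\jO(\Pi,j,\rho)$ be the set of all $U\in\jX$ such that
$$
\big(V\in\jK_j\ \hbox{ and }\ \al_V=\al_U\hbox{ on }\{\abs c\geq j\}\big)\ \Longrightarrow\ d(V_\Pi,U_\Pi)<\rho .
$$
The complement of this set is closed, because $\jK_j$ is compact and both $\al$ and $d$ are continuous for the
$C^0$ topology.

\begin{lemma}
The open set $\jO(\Pi,j,\rho)$ is dense in $\jX$.
\end{lemma}

\begin{proof}
Let $\jW\subset\jX$ be open and nonempty. It contains a trigonometric polynomial $U_0$. By Corollary~\ref{cor:first}
we may subtract the mean values, and assume that $\av{U_0}=0$. After a small change of finitely many coefficients,
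$(U_0)_\Pi$ is admissible. After a second one, $(U_0)_\Pi$ is the polynomial $P$ of Proposition~\ref{prop:coef}, with
$C\sig<\rho$.

\bu If $n\geq3$, the potential $U$ of Proposition~\ref{prop:spec3} lies in $\jW$ for small $\de$, and $U_\Pi=P$. If
$V\sim U$, then $V_\Pi\sim P$ and $\Sp V_\Pi\subset\la\Sp P$. So $d(V_\Pi,P)<\rho$ by Proposition~\ref{prop:coef}, and
$U\in\jO(\Pi,j,\rho)$.

\bu If $n=2$, then $\jX=C^\ka$ and $U_0=P$. The set $\jW$ contains all smooth functions which are close enough to $P$
in $C^m$, for some finite $m$. Choose $M>m$, so that the potentials $U_N$ of (\ref{eq:UN}) lie in $\jW$ for large $N$.

Assume that infinitely many of them are not in $\jO(\Pi,j,\rho)$. After extraction we get $V_N\in\jK_j$, converging
uniformly to some $V$, with $\al_{V_N}=\al_{U_N}$ on $\{\abs c\geq j\}$ and $d(V_N,U_N)\geq\rho$. Then $V\sim P$ and
$d(V,P)\geq\rho$. This contradicts Propositions~\ref{prop:spec2} and~\ref{prop:coef}.
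\end{proof}

\paraga {\bf End of the proof of Theorem II.} Let $\jU$ be the set of all $U$ which belong to every $\jO(\Pi,j,1/l)$,
$l\geq1$, and which satisfy
\begin{equation}\label{eq:nosym}
\ha U(k)^2\,\ha U(-2k)\notin\R\qquad\hbox{for all }k\in\La^*\setm\{0\}.
\end{equation}
Each condition in (\ref{eq:nosym}) is open and dense, so $\jU$ is residual. Fix $U\in\jU$ and a H\"older potential
$V\sim U$. By (\ref{eq:nosym}), $\Sp U=\La^*\setm\{0\}$.

\bu For each rational plane $\Pi$ we have $d(V_\Pi,U_\Pi)=0$. Along a minimizing sequence the integers $\la$ are bounded.
Otherwise $V_\Pi$ would be constant by weak convergence, whereas it has the same range as $U_\Pi$. Hence
$$
V_\Pi(\th)=U_\Pi(\la_\Pi\th+\th_\Pi)
$$
for some $\la_\Pi\in\Z\setm\{0\}$ and some $\th_\Pi$. This finishes the proof for $n=2$.

\bu Let $n\geq3$, and let $\ell\subset\Pi$ be a rational line. The spectrum of $V_\ell$ determines $\abs{\la_\Pi}$. By
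(\ref{eq:nosym}), no translate of $U_\ell$ is even, so $V_\ell$ also determines the sign of $\la_\Pi$. Any two rational
lines lie in a rational plane, so $\la_\Pi=\la$ does not depend on $\Pi$.

It follows that $\Sp V\subset\la\La^*$. Set $z(k)=\ha V(\la k)/\ha U(k)$ for $k\neq0$, and $z(0)=1$. On each rational
plane $\Pi$ one has $z(k)=e^{ik\cdot\th_\Pi}$. Any two vectors of $\La^*$ lie in such a plane, so $z$ is a character of
$\La^*$. Thus $z(k)=e^{ik\cdot\th_0}$ for some $\th_0$, and $V(\th)=U(\la\th+\th_0)$.\hfill$\square$

\paraga {\bf Analytic potentials on $\T^2$.} Let $\jX$ be the closure of the trigonometric polynomials for the uniform
norm on $\{\abs{{\rm Im}\,\th}\leq b\}$, where $b>0$. Then the conclusion of Theorem II holds for $n=2$, provided that
$V$ is also taken in $\jX$.

To see this, take $\jK_j=\{V\mid\abs{\ha V(k)}\leq je^{-b\abs k}\hbox{ for all }k\}$ and $\de=e^{-bN}/N$, so that
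$U_N\to P$ in $\jX$. Since $e$ is parallel to no $\ell_j$, there is $\mu>0$ such that
$\abs\be+\abs{\be'}\geq(1+\mu)aN$ whenever $\be\in\ell_j$, $\be'\in\ell_{j'}$, $j\neq j'$ and $\be+\be'=aq+O(1)$. So
(\ref{eq:key}) holds with $\chi_N=1$ and with the error $O(e^{-b(1+\mu)aN})$. This again contradicts (\ref{eq:mass}),
and the rest of the proof is unchanged.

\appendix

\section{Approximately recurrent sequences}

The second item below is an approximate form of a classical fact: termwise products of linear recurrent sequences are
linear recurrent. We use Definition~\ref{def:rec}, with $0<\de\leq1$. Note that $w_s(\mu t+\mu_0)$ is comparable to
$w_s(t)$ for fixed $\mu\neq0$ and $\mu_0$.

\begin{lemma}\label{lem:app}
Let $s\geq1$.
\begin{enumerate}
\item Shifts of $s$-recurrent sequences, and their finite linear combinations with bounded coefficients, are
$s$-recurrent. If $A_N(\tau)y$ is $s$-recurrent, where $A_N$ has bounded degree and a norm bounded above and below,
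then $y$ is $s$-recurrent.
\item Let $y,y'$ be $s$-recurrent and $O\big((1+\abs t)^{-1}\big)$, and extend them by $0$ outside $\Z$. Let
$\mu,\mu_0,\mu',\mu_0'$ be rational, with $\mu\mu'\neq0$. Then
$$
z(t)=y(\mu t+\mu_0)\,y'(\mu't+\mu_0')
$$
is $(s+1)$-recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, a product of polynomials of norm $1$ and bounded degree has a norm bounded above and below. Item 1
follows by multiplying the relevant polynomials.

For item 2, let $d$ bound the degrees of the polynomials attached to $y$ and $y'$.

\bu Let $A$ be a polynomial of norm $1$ and degree at most $d$, and let $L>d$. Then $A(\tau)$ defines a surjective linear
map $\C^L\to\C^{L-d}$, whose kernel has dimension $d$. By compactness, it has a right inverse bounded independently of
$A$. So each block of $L$ consecutive values of $y$, located near $t$, is within $Cw_s(t)$ of a subspace of dimension
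$d$. This subspace depends on $N$ but not on $t$. The same holds for $y'$.

\bu Let $m$ be a common denominator of $\mu$ and $\mu'$, and consider the vector
$$
Z(t)=\big(z(t),z(t+m),\dots,z(t+d^2m)\big)\in\C^{d^2+1}.
$$
If $\mu t+\mu_0$ or $\mu't+\mu_0'$ is not an integer, then $Z(t)=0$. Otherwise $Z(t)$ is the coordinatewise product of two
vectors, extracted in a fixed way from blocks of $y$ and $y'$ of fixed length. These two vectors have size
$O\big((1+\abs t)^{-1}\big)$. They are within $Cw_s(t)$ of two subspaces $E_N,E'_N\subset\C^{d^2+1}$, of dimension at most
$d$ and independent of $t$.

\bu Hence $Z(t)$ is within $C(1+\abs t)^{-1}w_s(t)\leq Cw_{s+1}(t)$ of the span of the coordinatewise products of $E_N$ and
$E'_N$. This span has dimension at most $d^2$, so it is annihilated by a nonzero linear form on $\C^{d^2+1}$. After
normalization, this form is the required polynomial in $\tau^m$.
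\end{proof}

\end{document}
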